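# Random Shortest Paths: Sharp Bounds for Greedy, Insertion, and Local Search Heuristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random shortest path metric is the shortest-path distance in a complete graph with independent exponential edge weights. Bringmann, Engels, Manthey, and Rao proved that greedy matching and the nearest-neighbor and insertion heuristics for the traveling salesman problem (TSP) have constant expected approximation ratios on these metrics. We sharpen their results and answer their three open questions.

We replace their clustering bound by a bound on distances between vertex sets that has the optimal exponent and also holds for asymmetric instances. The approximation ratio of greedy matching converges to a constant larger than 1, and the cost of nearest insertion converges to $2\zeta(3)$. The nearest-neighbor heuristic and farthest and random insertion are not asymptotically optimal either. Finally, the longest $k$-optimal tour costs $(1+o(1))\ln n/k$ for every $2\le k=o(\log n)$, and the approximation ratio of $k$-opt is $\Theta(1+\log n/k)$ for all $k$.

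## 1 Introduction

Simple heuristics for metric optimization problems usually perform much better than their worst-case guarantees suggest. To study this outside Euclidean space, Karp and Steele [10] proposed drawing independent weights for the edges of a complete graph and using the resulting shortest-path distances.

Bringmann, Engels, Manthey, and Rao [4] showed that these *random shortest path metrics* can be partitioned into few clusters of small diameter. They deduced that three classical heuristics have expected approximation ratio $O(1)$, and they asked three questions.

1. Does the clustering have a counterpart for asymmetric instances?
2. Does any of these heuristics achieve the ratio $1+o(1)$?
3. Is the expected approximation ratio of 2-opt $o(\log n)$?

### 1.1 Known and Related Results

Janson [9] proved that the typical distance is about $\ln n/n$ and that the diameter is about $3\ln n/n$. The clustering lemma of [4] gives $O(1+ne^{-t/30})$ clusters of diameter $t/n$ in expectation. Klootwijk, Manthey, and Visser [12] improved $30$ to $20$ and extended the constant ratios to Erdős–Rényi graphs. Aldous [1] studied the nearest-neighbor walk using coverings by balls. His estimate corresponds to the exponent $t/4$, up to an additive $o(n)$. These papers determine the costs of the heuristics only up to unspecified constant factors.

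For 2-opt, Klootwijk and Manthey [11] proved a constant ratio when the underlying graph is sparse. For the complete graph, we know of no bound better than the $O(\log n)$ that holds for every tour, and of no unbounded lower bound. The worst case of $k$-opt was studied by Chandra, Karloff, and Tovey [5] and by Zhong [18].

### 1.2 Our Results

The largest distance between two sets of $m\ge\ln n$ vertices is $(3\ln(n/m)+O(1))/n$ (Theorem 3.1). In the analysis of the heuristics, this replaces the exponents above by $t/3$, which is optimal. The upper bound also holds for asymmetric instances, where good clusterings do not exist. It gives a constant ratio for the asymmetric nearest-neighbor heuristic and answers the first question.

The second question has a negative answer.

- The ratio of greedy matching converges to a constant larger than 1 (Theorem 4.1).
- The ratio of the nearest-neighbor heuristic lies between $1+\Omega(1)$ and $7.08$ (Theorem 4.2).
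- Nearest insertion costs $2\zeta(3)+o(1)$. Nearest, farthest, and random insertion all have ratio at least $1.177$ (Theorem 4.3).

The third question also has a negative answer. We determine the cost of the worst $k$-optimal tour, including the leading constant, in the whole range of $k$ in which it is unbounded (Theorem 5.1). For 2-opt it is $(\frac12+o(1))\ln n$, which is half the cost of a random tour.

## 2 Model and Notation

We scale the weights of [4] by $n$. Thus, the edges of the complete graph on $V$, $|V|=n$, have independent exponential weights $w(e)$ of mean $n$, and $d$ is the shortest-path distance. In the *directed model*, every ordered pair has its own weight. The model is undirected unless stated otherwise.

The pairs that form a tour or matching are called *links*, to distinguish them from edges. The *cost* of a solution is its length under $d$ divided by $n$, so costs agree with those in [4]. The optimal costs are $\mathsf{TSP}$ and, for even $n$, $\mathsf{MM}$.

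We put $\lambda=\ln n$, and "whp" means with probability $1-o(1)$. Let $B_t(v)$ be the ball of radius $t$ around $v$, and let $\tau_r(v)$ be the least $t$ with $|B_t(v)|\ge r$. For $m\le n/2$, let $D_m$ be the maximum of $d(X,Y)=\min_{x\in X,y\in Y}d(x,y)$ over disjoint sets $X,Y$ of size $m$.

Every weight has density at most $1/n$. Hence any $j$ fixed edges have total weight at most $x$ with probability at most
$$(x/n)^j/j!. \tag{1}$$
In particular, $\mathbb E|B_t(v)|\le e^t$.

If a ball grown from a vertex set has $j$ vertices, then the next vertex arrives after an exponential time of rate $j(n-j)/n$. That vertex is uniform among the remaining ones, and all these variables are independent. This holds in both models and gives [4, Lemmas 3.3 and 3.5]
$$\mathbb P(\tau_r(v)>s)\le re^{-s(n-r)/n},\qquad \mathbb P(\tau_n(v)>s)\le ne^{-s(n-1)/(4n)}. \tag{2}$$

With respect to $w/n$, the minimum spanning tree weight $\mathsf{MST}$ tends to $\zeta(3)$ in probability [6], and the minimum weight of a Hamilton cycle tends to $2.0415\ldots$ [17]. So $\zeta(3)-o(1)\le\mathsf{TSP}\le2.0416$ whp. The lightest edge at each vertex gives $\mathsf{MM}\ge\frac12-o(1)$ and, in the directed model, $\mathsf{TSP}\ge1-o(1)$ whp.

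Every solution costs at most $D_1$, and $\mathbb E D_1^4=O(\lambda^4)$ by (2). The reciprocals of the optimal costs have bounded fourth moments. This follows from [4, Lemma 4.3], and in the directed model from the lightest-edge bound. By Hölder's inequality, events of probability $O(\lambda^{-3})$ therefore contribute $o(1)$ to expected costs and ratios. The bounds below thus carry over to expectations.

## 3 Structural Properties of Shortest Path Metrics

### 3.1 Distances Between Sets

Let $\beta=\pi^2/3+2\ln^2 2<4.251$.

**Theorem 3.1.** *In both models, with probability $1-O(n^{-3})$,*
$$D_m\le3\ln(n/m)+O(1+\lambda/m)\ \text{ for all } m\le n/2,\qquad \frac1n\sum_mD_m\le\beta+o(1).$$
*In the undirected model, for every $\delta>0$ there is a $C$ such that, for large $n$ and each $m$, we have $D_m\ge3\ln(n/m)-C$ with probability at least $1-\delta$.*

*Proof.* For $m=1$, the upper bound follows from (2). Let $m\ge2$, fix $X$ and $Y$, and grow the ball around $X$. It has exactly $j$ vertices just before it meets $Y$ with probability $\binom{n-j-1}{m-1}/\binom{n-m}{m}$, for $m\le j\le n-m$.

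Put $a=m-1$ and $\theta=a(n-a)/n$. Since $i(n-i)-a(n-a)=(i-a)(n-i-a)$, the conditional expectation of $e^{\theta d(X,Y)}$ given $j$ is
$$\prod_{i=m}^j\frac{i(n-i)}{(i-a)(n-i-a)}=\binom ja\binom{n-m}{a}\Big/\binom{n-j-1}{a}.$$
Therefore
$$\mathbb E e^{\theta d(X,Y)}=\frac{m}{n-2m+1}\sum_{j=m}^{n-m}\binom j{m-1}\le n^2\binom{n-m}m .$$
By Markov's inequality and a union bound over $X$, $Y$, and $m$, with probability at least $1-n^{-3}$,
$$D_m\le\frac1\theta\left(\ln\binom nm+2\ln\binom{n-m}m+6\lambda\right)\quad\text{for all } m\ge2 .$$
The first claim follows from $\binom nm\le(en/m)^m$. Stirling's formula and dominated convergence bound $\frac1n\sum_m D_m$ by $o(1)$ plus
$$\int_0^{1/2}\frac{-3\alpha\ln\alpha+(1-\alpha)\ln(1-\alpha)-2(1-2\alpha)\ln(1-2\alpha)}{\alpha(1-\alpha)}\,d\alpha .$$
The three terms integrate to $3\zeta(2)-3\operatorname{Li}_2(\frac12)$, $-\operatorname{Li}_2(\frac12)$, and $\zeta(2)$. Their sum is $\beta$.

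For the lower bound, let $c$ be a large constant and $h=\ln(n/m)-c$. We may assume $h\ge c$, as otherwise $C=6c$ works. Let $I$ be the set of vertices all of whose edges weigh more than $h$. By Chebyshev's inequality, $|I|\ge ne^{-h}/2$ with probability $1-O(e^{-c})-o(1)$.

Given $u,v\in I$, their edges have weight $h$ plus independent exponential variables. So (1) gives $d(u,v)\le3h-c$ with conditional probability at most $(2h+e^{h-c})/n$. The expected number of such pairs in $I$ is thus $O(ce^{-c})\,ne^{-h}$. Delete one vertex from each pair. With probability $1-O(ce^{-c})-o(1)$, at least $ne^{-h}/4\ge2m$ vertices remain, and then $D_m\ge3h-c$. ∎

On the event of the theorem, a set with pairwise distances at least $t$ has size $O(\lambda+ne^{-t/3})$, and
$$\sum_{m\le\delta n}D_m=O\bigl(\delta\ln(e/\delta)\bigr)\,n+o(n). \tag{3}$$

The clustering lemma itself fails in the directed model. A vertex in a non-singleton cluster of diameter $t$ lies on a directed cycle of weight at most $2t$. By (1), the expected number of such vertices is at most $e^{2t}$. So whp $n-o(n)$ clusters are needed even for $t=0.49\lambda$.

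### 3.2 Typical Distances

The next lemma uses Janson's argument [9] of growing two balls.

**Lemma 3.2.** *With probability $1-O(\lambda^{-3})$, there is a set $U$ with $|V\setminus U|\le n/\lambda^3$ and diameter at most $\lambda'=\lambda+15\ln\lambda$.*

*Proof.* Let $r=\lceil2\sqrt{n\lambda}\rceil$ and $U=\{v:\tau_r(v)\le\lambda/2+7\ln\lambda\}$. The size bound follows from (2) and Markov's inequality. It suffices to show that $d(u,v)\le\tau_r(u)+\tau_r(v)+1$ fails with probability at most $n^{-4}$ for fixed $u,v$.

Expose the set $X$ of the $r$ vertices closest to $u$. An edge leaving $X$ from $x$ has weight $\tau_r(u)-d(u,x)$ plus an independent exponential excess. We may assume $v\notin X$. Expose the set $Y$ of the $r$ vertices closest to $v$ in the graph without $X$. With probability at least $1-e^{-r^2/n}\ge 1-n^{-4}$, some edge between $X$ and $Y$ has excess at most 1.

The ball $B_{\tau_r(v)}(v)$ either meets $X$, or it equals $Y$ with the same distances from $v$. The inequality follows in both cases. ∎

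### 3.3 Monotone Chains

We need a variant of the absence of descending chains in continuum percolation [7]. For an integer $N$, an *$N$-chain of length $J$ at $v$* is a sequence of paths $\pi_1,\dots,\pi_J$, each with weight in $(0,N]$, such that:

1. for every $j$, the vertex $v$ and $\pi_1,\dots,\pi_j$ lie in a connected subgraph of weight at most $Nj$;
2. each path shares a vertex with at most $N$ terms of the sequence, counting itself;
3. the weights $w(\pi_j)$ first weakly decrease and then weakly increase, where either part may be empty.

**Lemma 3.3.** *For fixed $N$, the probability that there is an $N$-chain of length $J$ at $v$ tends to 0 as $J\to\infty$, uniformly in $n$. The same holds if the $\pi_j$ are single vertices and their weights are replaced by independent uniform labels from $[0,1]$.*

*Proof.* Split $[0,N]$ into $q$ intervals of length $\eta=N/q$. Along a chain, the interval containing $w(\pi_j)$ changes at most $2q$ times. Let $J\ge2^{2q+1}Ni_0$. Then, for some $i\in\{i_0,2i_0,\dots,2^{2q}i_0\}$, all paths $\pi_j$ with $Ni<j\le2Ni$ have weights in one interval. By property 2, we can select $i$ of them that are vertex-disjoint. By property 1, these lie in a tree that contains $v$ and has weight at most $x=2N^2i$.

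There are at most $\binom{n-1}{s}(s+1)^{s-1}\le(en)^s$ trees with $s$ edges containing $v$. The selected paths are determined by their union, for which there are at most $2^s$ choices. Given all other weights, one edge of each path is confined to an interval of length $\eta$. By (1), such a tree exists with probability at most
$$q\sum_{s\ge i}(2en)^s\Bigl(\frac\eta n\Bigr)^i\frac{(x/n)^{s-i}}{(s-i)!}=q\bigl(2e\eta\,e^{4eN^2}\bigr)^i .$$
For labels, we choose $i$ vertices of the tree instead and obtain $2q\eta^ie^{2ex}$. Fix $q$ so large that both bounds are at most $2q2^{-i}$. Sum over $i\ge i_0$, and let $i_0\to\infty$. ∎

## 4 Analysis of Heuristics

For lower bounds we use the following observation. Fix a finite weighted tree and a constant $K$ exceeding its diameter by at least 1. A *copy* is a component of the graph of edges of weight at most $K$ that is isomorphic to this tree, with all weights correct up to $0.01$. The number of copies has expectation $\Theta(n)$ and variance $O(n)$, so it is $\Omega(n)$ whp. In the copies used below, $d$ is the tree metric, and all vertices outside the copy are at distance more than $K$.

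### 4.1 Greedy Heuristic for Minimum-Length Perfect Matching

The greedy heuristic repeatedly matches the two closest unmatched vertices. Let $\mathsf{GREEDY}$ be its cost.

**Theorem 4.1.** *There are constants $\frac12\le\mu<g\le\beta$ such that $\mathsf{MM}\to\mu$ and $\mathsf{GREEDY}\to g$ in probability. Hence $\mathbb E(\mathsf{GREEDY}/\mathsf{MM})\to g/\mu>1$.*

*Proof.* The $2m$ vertices matched last have pairwise distances at least the length of the $m$-th longest link. That link thus has length at most $D_m$, and $\mathsf{GREEDY}\le\beta+o(1)$ by Theorem 3.1.

Consider copies of the path with weights $3,2,3$, with $K=10$. The heuristic matches the two inner and the two outer vertices, for a length of about 10 instead of 6. So $\mathsf{GREEDY}-\mathsf{MM}=\Omega(1)$ whp.

It remains to prove convergence. Let $\Gamma_t$ be the graph of pairs at distance at most $t$, with lengths $d$. Obtain $\Gamma_{t,N}$ by isolating all vertices with $|B_{2t}(v)|>N$. In expectation, this affects at most $ne^{2t}/N$ vertices.

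The bounded-radius neighborhoods of two fixed vertices converge in total variation to those of the roots of two independent Poisson weighted infinite trees [2]. So, for fixed $t$ and $N$, the average of any bounded function of a bounded-radius neighborhood in $\Gamma_{t,N}$ converges in probability to a constant.

The greedy algorithm chooses a link if and only if it chooses no shorter adjacent link. So whether it matches $v$ in $\Gamma_{t,N}$ is determined within $J$ steps of $v$, unless a path of $J$ links with decreasing lengths starts at $v$. The shortest paths of these links form a chain, so Lemma 3.3 makes this unlikely for large $J$. Hence the size of the greedy matching of $\Gamma_{t,N}$, divided by $n$, converges.

Isolating one vertex changes the greedy matching along a single alternating path, and thus changes its size by at most 1. Letting $N\to\infty$, we see that the number of greedy links longer than $t$, divided by $n$, converges for every $t$. Integrating over $t$, with the tail controlled by (3), shows that $\mathsf{GREEDY}$ converges.

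For $\mathsf{MM}$, let $\nu_t$ be the maximum weight of a matching in $\Gamma_t$ under the weights $t-d$. Then $nt/2-\nu_t$ is the minimum length of a partial matching with a penalty of $t/2$ per unmatched vertex. In an optimal partial matching, the unmatched vertices have pairwise distances at least $t$. Matching them greedily and using (3) gives, for $t\ge1$,
$$0\le\mathsf{MM}-(t/2-\nu_t/n)=O(te^{-t/3})+o(1).$$
In graphs of bounded degree and bounded weights, the maximum weight of a matching can be estimated within $\delta n$ from a bounded number of random bounded-radius neighborhoods [15]. After rounding the weights to finitely many values, this shows that the optimum in $\Gamma_{t,N}$, divided by $n$, converges. Isolating a vertex changes $\nu_t$ by at most $t$. Let $N\to\infty$ and then $t\to\infty$. ∎

### 4.2 Nearest-Neighbor Algorithm for the TSP

This heuristic always moves to the nearest unvisited vertex and finally returns to its start. Let $\mathsf{NN}$ be its cost.

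**Theorem 4.2.** *In both models, $\mathsf{NN}\le2\beta+o(1)$ whp for every starting vertex. For large $n$, the expected approximation ratio is at most $8.51$ in the directed model. In the undirected model, it lies between $1+c$ and $7.08$ for a constant $c>0$.*

*Proof.* Suppose that $2m$ steps other than the final return have length at least $t$. Let $u_1,\dots,u_{2m}$ be their starting points in order. Then $d(u_i,u_j)\ge t$ for $i<j$, so $t\le D_m$. Thus the tour has length at most $2\sum_mD_m+2D_1$, which gives the upper bounds.

For the lower bound, take two paths whose vertices have the positions $-2,0,1,6$ on a line. Join their vertices $0$ by an edge of weight 20, and let $K=40$. Wherever the heuristic enters a copy of this tree, it finishes one path and then visits the other in the order $0,1,-2,6$. This has length about 12, while the order $0,-2,1,6$ has the same ends and length about 10. Hence $\mathsf{NN}-\mathsf{TSP}=\Omega(1)$ whp. ∎

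### 4.3 Insertion Heuristics

An insertion heuristic repeatedly selects a vertex $v$ and replaces a link $ab$ by $av$ and $vb$. The link is chosen to minimize the increase $c_v=d(a,v)+d(v,b)-d(a,b)$, with ties broken arbitrarily. The increase is at most twice the distance from $v$ to the earlier vertices [16].

*Nearest*, *farthest*, and *random insertion* start from one vertex with a loop. They select the vertex nearest to the earlier vertices, the one farthest from them, or a uniformly random one, respectively.

**Theorem 4.3.** *Whp, every insertion heuristic that starts from an optimal tour on a subset costs at most $4\beta+o(1)$. Nearest, farthest, and random insertion cost at least $2\zeta(3)-o(1)$ whp, so their approximation ratios are at least $1.177$. The cost of nearest insertion converges to $2\zeta(3)$ in probability and in expectation.*

For the lower bound, we show that the tour traverses almost all of its edges an even number of times. We first make the insertion order accessible to Lemma 3.3.

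**Lemma 4.4.** *For nearest or farthest insertion and $\delta>0$, there is an $N$ with the following property for large $n$. We can declare all but an expected number of at most $\delta n$ vertices regular, and assign a path, its key, to each regular vertex $v$, such that:*

- *the key and $v$ lie in a connected subgraph of weight at most $N$;*
- *the key meets the keys of at most $N$ regular vertices;*
- *along the insertion order, the key weights first weakly decrease and then weakly increase.*

*Proof.* For farthest insertion, the key of $v$ is the shortest path to the closest earlier vertex. These weights decrease along the order. The $2m$-th largest is at most $D_m$, so whp only $O(n/N_0)$ of them exceed $N_0$. Call $v$ regular if its key weighs at most $N_0$ and $|B_{2N_0}(v)|\le N$. Choose first $N_0$ and then $N$ large.

Nearest insertion selects the vertices in the order of Prim's algorithm. Let $G_p$ be the graph of edges of weight at most $p$. Its components are intervals of this order. For small $\varepsilon$, the largest component $C$ of $G_{1+\varepsilon}$ has at least $\varepsilon n$ vertices whp.

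Let $p(v)$ be the least $p$ for which the component of $v$ in $G_p$ has more than $N_0$ vertices. The key of $v$ is the edge of weight $p(v)$. Call $v$ regular if $p(v)\le N_0$, its component in $G_{p(v)}$ contains $C$, and $|B_{2N_0^2}(v)|\le N$. The first two properties hold for $N\ge N_0^2$. The regular vertices with $p(v)\le p$ are exactly those in the component of $G_p$ that contains $C$. They are consecutive among the regular vertices for every $p$, which gives the third property.

By the standard estimates for the giant component, $p(v)\notin(1+2\varepsilon,N_0]$ has probability $O(\varepsilon)$ once $N_0$ and $n$ are large. Now condition on $G_{1+\varepsilon}$ and on the weights within $V\setminus C$. For $v\notin C$, let $A$ be the first $N_0$ vertices found by Prim's algorithm from $v$ within $V\setminus C$.

Suppose $p(v)>1+2\varepsilon$ and the component of $v$ in $G_{p(v)}$ misses $C$. Then this component contains $A$, so no edge between $A$ and $C$ weighs at most $1+2\varepsilon$. This has conditional probability $e^{-\varepsilon N_0|C|/n}\le e^{-\varepsilon^2N_0}$. Choose $\varepsilon$, $N_0$, and $N$ in this order. ∎

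*Proof of Theorem 4.3.* If $2m$ vertices have $c_v\ge2t$, then their pairwise distances are at least $t$. So the $2m$-th largest increase is at most $2D_m$, which gives the bound $4\beta+o(1)$. An optimal initial tour is no longer than one built by insertion, so the bound covers it too. Nearest insertion costs at most $2\,\mathsf{MST}$ [16].

We turn to the lower bound. By (3), whp any $\delta n$ insertions increase the length by at most $\varphi(\delta)n$, where $\varphi(\delta)\to0$ as $\delta\to0$. For random insertion, generate the order by uniform labels, and let every vertex be regular and its own key.

Fix $R\ge1$ and an integer $J\ge2$, and let $\rho=R+1$ and $K=\rho J$. Put $\rho_v=\rho$ if $v$ is regular and $\rho_v=0$ otherwise. Define $g=0$ at the first vertex. When $v$ is inserted into $ab$, define
$$g(v)=\min\bigl\{K,\ \max\{0,\ g(a)+\rho_v-d(a,v),\ g(b)+\rho_v-d(b,v)\}\bigr\}.$$

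Suppose $g(v)=K$. Follow the maximizing neighbors from $v$ until $g$ vanishes. Since $0\le g\le K$, we pass at least $J$ regular vertices, and we reach the $j$-th after a distance of at most $\rho j$. Their keys form a $\lceil\rho+N\rceil$-chain of length $J$ at $v$.

Call $v$ *exceptional* if it is not regular, or $c_v>R$, or $g(v)=K$. Fix $\delta>0$, and choose $R$, $N$, and $J$ large in this order. By Lemmas 4.4 and 3.3, with probability at least $1-\delta$ there are at most $\delta n$ exceptional vertices, and their total increase $I$ is at most $\varphi(\delta)n$.

Define the reduced length $r(ab)=d(a,b)-g(a)-g(b)$. The definition of $g$ gives
$$r(av)+r(vb)\le r(ab)+c_v,\qquad \max\{r(av),r(vb)\}\le\begin{cases}r(ab)+c_v&\text{always,}\\ r(ab)-1&\text{if $v$ is not exceptional.}\end{cases}$$
Consequently, for $\kappa\in\{K-1,K\}$,
$$(r(av)-\kappa)_++(r(vb)-\kappa)_+\le\begin{cases}(r(ab)-\kappa)_++c_v&\text{always,}\\ (r(ab)-\kappa-1)_+&\text{if $v$ is not exceptional.}\end{cases} \tag{4}$$

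*Mark* a new link if $r>2K$, or if $r>K$ and the link it replaces was marked. Call an insertion a *birth* if it replaces an unmarked link and creates a marked one. Births are exceptional. We apply (4) twice.

- The sum of $(r-K+1)_+$ over all links gains at most $I$ in total. It drops by at least 1 at each non-exceptional insertion into a marked link. So there are at most $I$ such insertions.
- The sum of $(r-K)_+$ over the unmarked links gains at most $I$ in total. Each birth moves more than $K$ out of this sum. So there are at most $I/K$ births.

Let $Z$ be the sum modulo 2 of the shortest paths of the unmarked links. Let $\Psi$ be $w(Z)$ plus the length of the marked links. Unmarked links have length at most $4K$. An insertion into a marked link raises $\Psi$ by at most $c_v$. A birth raises it by at most $2d(a,b)+c_v\le8K+c_v$.

Any other insertion adds three shortest paths to $Z$, and these form a closed walk through $v$ of weight at most $12K$. This changes $Z$ only if the walk contains a cycle. By (1), the expected number of vertices for which such a walk exists is bounded independently of $n$. So, outside a further event of probability $o(1)$, the final value satisfies
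$$\Psi/n\le\varphi\bigl(\delta+\varphi(\delta)\bigr)+8\varphi(\delta)+o(1).$$

Finally, expand all links into shortest paths. The edges used form a connected spanning graph, and those used exactly once weigh at most $\Psi$ in total. So the tour costs at least $2\,\mathsf{MST}-\Psi/n$. Let $\delta\to0$. ∎

## 5 $k$-Opt

A tour is *$k$-optimal* if it cannot be shortened by replacing at most $k$ links. The possible outputs of $k$-opt are exactly the $k$-optimal tours. As usual, its approximation ratio refers to the worst of them, whose cost we denote by $\mathsf{LOC}_k$.

**Theorem 5.1.** *Let $k=k(n)\ge2$. If $k=o(\log n)$, then*
$$\mathsf{LOC}_k=(1+o(1))\frac{\ln n}{k}$$
*whp and in expectation. For arbitrary $k$, we have $\mathbb E(\mathsf{LOC}_k/\mathsf{TSP})=\Theta(1+\ln n/k)$.*

We prove the two bounds separately.

### 5.1 Upper Bound

We remove about $k$ long links and reconnect the tour with short links and one link of length about $\lambda$. The exchange is sequential in the sense of Lin and Kernighan [13]. Zhong [18] also counts long links by means of alternating cycles and repairs the resulting subtours. Our search is modeled on the depth-first argument of [3].

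**Lemma 5.2.** *Fix an integer $J\ge8$. With probability $1-O(\lambda^{-3})$, for all $k\ge2$,*
$$\mathsf{LOC}_k\le(1+O(1/J))\,\lambda/k+O(\log J).$$

*Proof.* Assume the events of Theorem 3.1 and Lemma 3.2. By monotonicity, we may assume $k\le\lceil\lambda\rceil$. Let $T$ be $k$-optimal, $p=k-2\lfloor k/J\rfloor$, and $Q=2J+1$.

Suppose that $f\ge n/\lambda^3$ links of $T$ have both ends in $U$ and lengths in $[x,2x]$. Keep every third one, obtaining a set $F$ of $\lfloor f/3\rfloor$ links separated by at least two other links. Divide $T$ into $Q$ arcs, each containing at least $\lfloor|F|/Q\rfloor$ links of $F$. Let $m=\lfloor f/(12Q^2)\rfloor$ and $t=D_m\le3\ln(n/f)+O(\log J)$.

We build a sequence of distinct links $a_1b_1,\dots,a_pb_p$ of $F$ with $d(b_{i-1},a_i)\le t$. Call $a_i$ the *entry* and $b_i$ the *exit*. Removing the first $i$ links splits $T$ into $i$ *segments*. Adding the links $b_{j-1}a_j$ for $2\le j\le i$ joins the segments into a path from $a_1$ to $b_i$ and possibly some cycles.

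The following rule prescribes the *class* of the next link, that is, its arc and its direction on $T$.

- If $i<Q$, choose an arc with no removed link. Choose the direction in which the entry precedes the exit on the current path. The step then reverses a final part of the path and creates no cycle.
- If $i\ge Q$, every arc contains a removed link, so every segment has links in at most two arcs. Choose an arc that avoids the last $J$ segments of the path (all of them, if there are fewer), and either direction. The step then reverses a final part of the path, absorbs a cycle, or splits off a cycle with at least $J$ segments.

A sequence that obeys the rule thus leaves at most $\lfloor p/J\rfloor$ cycles besides the path.

To find such a sequence, initially call all links of $F$ unused. If the sequence is empty, start it with any unused link. Otherwise, append an unused link of the prescribed class whose entry is within distance $t$ of the last exit. If there is none, discard the last link permanently, and record its exit and the prescribed class.

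Suppose that $2Qm$ links are discarded before the sequence reaches length $p$. Then $m$ recorded exits belong to the same class. This class still has at least $\lfloor|F|/Q\rfloor-2Qm-p\ge m$ unused links. All their entries are at distance more than $D_m$ from these exits, a contradiction.

Now close the path with the link $b_pa_1$, of length at most $\lambda'$. As long as there are several cycles, some removed link $uv$ of the sequence joins two of them. Replace links $uu'$ and $vv'$ of these cycles by $uv$ and $u'v'$. This adds at most $2d(u,v)\le4x$.

The resulting tour lacks at most $p+2\lfloor p/J\rfloor\le k$ links of $T$. Since $T$ is $k$-optimal,
$$px\le pt+\lambda'+4xp/J .$$
Hence $x\le x_0+6\ln(n/f)$, where $1\le x_0=(1+O(1/J))\lambda/k+O(\log J)$.

So, for every integer $i\ge0$, at most $n/\lambda^3+ne^{-i/6}$ links within $U$ have lengths in $[x_0+i,x_0+i+1]$. At most $2n/\lambda^3$ links have an end outside $U$, and all links have length $O(\lambda)$. Summing over $i$ shows that $T$ costs at most $x_0+O(1)$. ∎

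### 5.2 Lower Bound

Chandra, Karloff, and Tovey [5] obtain long $k$-optimal tours from Euler tours of graphs of high girth. We cannot choose the metric, and some vertices are at distance $\Theta(\lambda)$ from all others. We therefore visit the poorly connected vertices optimally, and visit the others along edges that lie on no short cycle with respect to modified weights.

**Lemma 5.3.** *Fix $0<\varepsilon<1/10$, and let $2\le k=o(\lambda)$. Then $\mathsf{LOC}_k\ge(1-7\varepsilon)\lambda/k$ whp.*

*Proof.* Put
$$L=(1-3\varepsilon)\lambda/k,\qquad \ell=\sqrt L\to\infty,\qquad s=\lceil2/\varepsilon\rceil,\qquad M=2s .$$
An edge is *cheap* if its weight is at most $\ell$, and *heavy* if its weight lies in $[L-\ell,L]$. Each has probability $(1+o(1))\ell/n$. By Chernoff's bound and a union bound over at most $4^n$ pairs of sets, the following holds whp.

(∗) Any two disjoint sets of at least $\varepsilon n/3$ vertices are joined by more than $(M+4)n$ cheap edges and by more than $(M+4)n$ heavy edges.

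**A well-connected hub.** Fix disjoint sets $V_1,V_2$ of size $N=\lceil\varepsilon n\rceil$. Let $X_i\subseteq V_i$ be a largest set of size at most $2N/3$ that sends at most $(M+4)|X_i|$ cheap edges to $V_i\setminus X_i$. Break ties by a fixed order. Put $H_i=V_i\setminus X_i$ and $H=H_1\cup H_2$. Then $H_i$ depends only on the weights within $V_i$, and $|H_i|\ge N/3$.

Under (∗), we have $|X_i|<N/3$. So every nonempty $Y\subseteq H_i$ with $|Y|\le|H_i|/2$ satisfies $|X_i\cup Y|\le2N/3$. By maximality of $X_i$,
$$Y\text{ sends more than }(M+4)|Y|\text{ cheap edges to }H_i\setminus Y. \tag{5}$$

For $v\notin H$, consider its edges to $H_2$ if $v\in V_1$, and its edges to $H_1$ otherwise. These edge sets are disjoint for different $v$, and they contain no edge within $V_1$ or within $V_2$. Let $h(v)$ be the $(M+2)$-th smallest of their weights if this exceeds $\ell$, and let $h(v)=0$ otherwise. Put $h=0$ on $H$, and define $S=\{v:h(v)>0\}$ and $V_0=V\setminus S$.

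Let $\xi$ be defined like $h(v)$, but from $\lfloor N/4\rfloor$ independent weights. Before truncation at $\ell$, it has an exponential tail uniformly in $n$. Hence $\mathbb P(\xi>0)\to0$ and $\mathbb E(1+2\xi)^M\to1$. In particular, $|S|=o(n)$ whp.

**Modified weights.** Split $w=w^-+w^+$, where
$$w^-(uv)=\min\{w(uv),\,h(u)+h(v)\}.$$
Let $\omega=\min\{w^+,\ell\}$ on heavy edges and $\omega=w^+$ on all others. An edge is *bad* if it lies on a cycle $C$ with $\omega(C)\le(1-2\varepsilon)\lambda$, and *good* otherwise.

**Claim 5.4.** *Whp, every vertex is incident to at most $M$ bad edges.*

*Proof of Claim 5.4.* Suppose that $v$ has more. Start with the graph $\{v\}$ and repeat the following $s$ times. Take a bad edge at $v$ that is not yet in the graph, and follow its cycle from $v$ until it first meets the graph again. Add the edges traversed.

The resulting graph $\Gamma$ has some number $q$ of edges, $q-s+1$ vertices, maximum degree at most $M$, and $\omega(\Gamma)\le s(1-2\varepsilon)\lambda$. For given $q$, there are at most $n^{q-s+1}q^{2s}$ graphs that can be built in this way.

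Fix one, and condition on the weights within $V_1$, within $V_2$, and on $\Gamma$. Ignoring the edges of $\Gamma$ can only increase $h$. So the values $h(u)$ are jointly dominated by independent copies $\xi_u$ of $\xi$, whatever the conditioned weights are. Increasing $h$ decreases $\omega$.

Let $\theta=1+\varepsilon$ and $\rho_0=1/\theta+\ell e^{-\theta\ell}\ge1/2$. Integrating over the weights of $\Gamma$, whose densities are at most $1/n$, gives
$$\mathbb E e^{-\theta\omega(\Gamma)}\le\mathbb E\prod_{uu'\in\Gamma}\frac{\rho_0+\xi_u+\xi_{u'}}{n}\le\Bigl(\frac{\rho_0}{n}\Bigr)^q\bigl(\mathbb E(1+2\xi)^M\bigr)^q\le\Bigl(\frac\rho n\Bigr)^q$$
for a constant $\rho<1$ and large $n$. By Markov's inequality, the claim fails with probability at most
$$n^{\theta s(1-2\varepsilon)}\,n^{1-s}\sum_qq^{2s}\rho^q=O(n^{1-\varepsilon s})=O(1/n). \qquad∎$$

The rest of the proof is deterministic. We assume (∗), $|S|=o(n)$, and the conclusion of Claim 5.4.

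**A closed walk.** The walk has three parts.

First, contract $V_0$ to one vertex, and take a closed walk of minimum $w^-$-weight through all vertices of the contracted graph. We may assume that $w^+=0$ on its edges. Indeed, an edge $uv$ with $w(uv)>h(u)+h(v)$ can be replaced by a route through the contracted vertex, since every $u\in S$ has an edge to $H$ of weight at most $h(u)$.

In the original graph, this walk is a collection of *excursions*, with ends in $V_0$ and interior in $S$. By minimality, each excursion visits a vertex of $S$ that no other excursion visits. So there are at most $|S|$ excursions.

Second, remove $H$ and the ends of all excursions from $V_0$. At least $(1-2\varepsilon-o(1))n$ vertices remain. By (∗) and Claim 5.4, any two disjoint sets of at least $\varepsilon n/3$ of them are joined by a good heavy edge.

As in [3], run depth-first search along good heavy edges until the finished and the undiscovered vertices are equally many. No such edge joins these two sets, so both have fewer than $\varepsilon n/3$ vertices. The stack is thus a path $P$ of at least $(1-3\varepsilon)n$ good heavy edges.

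Third, let $V'$ be $V_0$ without the interior vertices of $P$. By (5), (∗), and Claim 5.4, the good cheap edges within $H$ form a 4-edge-connected graph. It has two edge-disjoint spanning trees by the theorem of Nash-Williams and Tutte [14]. Every vertex of $V'\setminus H$ has two good cheap edges to $H$, so the trees extend to edge-disjoint spanning trees of $V'$.

Regard $P$ and the excursions as single edges on $V'$. As in Jaeger's argument [8], add the first tree and the subset of the second tree that makes all degrees even. An Euler tour of the resulting graph gives a closed walk $W$ through all of $V$. The only edges of $W$ with $w^+>0$ are the tree edges and the edges of $P$. These are good, and each is used once.

**From the walk to a tour.** We select one visit of every vertex. The interior vertices of $P$ are visited only once. For the vertices of $S$, select arbitrarily. Then $P$ and every excursion have a selected visit in their interior.

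Split each maximal run of tree edges in $W$ into blocks of two consecutive edges, leaving at most one edge at its end. Any $b$ blocks contain $2b$ edges of two forests, so they cover at least $b$ vertices. By Hall's theorem, the blocks have distinct representative vertices. Select a visit of each representative within its block, and select all remaining visits arbitrarily.

The selected visits define a tour $T$. Each link $e$ of $T$ corresponds to a subwalk $W_e$ of $W$. This subwalk contains at most one edge of $P$ and meets at most one run of tree edges. It has at most four tree edges, because five consecutive ones contain a whole block in their interior. Hence
$$w^+(W_e)\le L+4\ell,\qquad \omega(W_e)\le5\ell. \tag{6}$$

**Claim 5.5.** *Let $R$ be a set of at most $k$ links of $T$, and let $(T\setminus R)\cup A$ be a tour, where $|A|=|R|$. Then $\sum_{e\in A}d(e)\ge\sum_{e\in R}w(W_e)$.*

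*Proof of Claim 5.5.* Let $W_R$ be the multiset of edges of the subwalks $W_e$ with $e\in R$. Let $W_A$ be the multiset of edges of the shortest paths of the links in $A$. Suppose that $w(W_A)<w(W_R)$.

Replacing $W_R$ by $W_A$ turns $W$ into another closed walk through all vertices. Since $w^-$ vanishes within $V_0$, the minimality of the excursions gives $w^-(W_A)\ge w^-(W_R)$. Therefore
$$w^+(W_A)<w^+(W_R)\le k(L+4\ell).$$
Edges with $w^+>0$ occur at most once in $W_R$. So one of them, say $f$, occurs once in $W_R$ and not in $W_A$. This edge is good.

Together, $W_R$ and $W_A$ have even degree at every vertex, so $f$ lies on a cycle $C$ formed by their edges. By (6) and $\omega\le w^+$,
$$\omega(C)\le5k\ell+k(L+4\ell)\le(1-2\varepsilon)\lambda$$
for large $n$. So $f$ is bad, a contradiction. ∎

Taking $R=A=\{e\}$ shows that $d(e)=w(W_e)$ for every link $e$ of $T$. Claim 5.5 then says that $T$ is $k$-optimal. Its cost is
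$$w(W)/n\ge w(P)/n\ge(1-3\varepsilon)(L-\ell)\ge(1-7\varepsilon)\lambda/k. \qquad∎$$

*Proof of Theorem 5.1.* For $k=o(\lambda)$, apply Lemmas 5.2 and 5.3, and let $J\to\infty$ and $\varepsilon\to0$. Expectations and ratios follow from Section 2. For $k=\Omega(\lambda)$, Lemma 5.2 bounds the expected ratio by $O(1)$, and the ratio is always at least 1. Every sequence $k(n)$ has a subsequence of one of these two kinds, which proves the last statement. ∎

## 6 Concluding Remarks

We have determined the cost of nearest insertion and of the worst $k$-optimal tour asymptotically, and we have shown that the ratio of greedy matching converges. We have not determined all limiting ratios. The following problems remain open.

1. Does $\mathsf{TSP}$ converge? If it tends to $\tau$, then nearest insertion has ratio $2\zeta(3)/\tau+o(1)$, and $k$-opt has ratio $(1+o(1))\ln n/(k\tau)$ for $k=o(\log n)$.
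2. What are the constants $g$ and $\mu$? Does $\mathsf{NN}$ converge, as Aldous [1] expects? The upper bounds involving $\beta$ are probably not tight.
3. Theorem 5.1 concerns the worst local optimum. How long is the tour that 2-opt reaches from a random initial tour under a given pivot rule?
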